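\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\qC}{q\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[An explicit asymptotic equivalence]{An explicit asymptotic equivalence between $qA\otimes\K$ and $S^2A\otimes\K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L80; 19K35}
\keywords{$C^*$-algebra, asymptotic morphism, quasicentral approximate unit, E-theory, KK-theory}

\begin{abstract}
Shulman proved that for a separable $C^*$-algebra $A$ the algebras $qA\otimes\K$ and $S^2A\otimes\K$ are asymptotically equivalent. We give a short direct proof. The natural map $qA\to\qC\otimes A$ is inverted by a single formula in $2\times2$ matrices, and the two required homotopies are a rotation and a linear interpolation. What remains is the case $A=\C$, which follows from Atiyah's rotation trick. The proof uses no exactness property of asymptotic morphisms, no Kasparov product, and no periodicity theorem for KK-theory or E-theory.
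\end{abstract}

\maketitle

\section*{Introduction}

Two algebras built from a separable $C^*$-algebra $A$ serve as domains in bivariant K-theory. Homotopy classes of $*$-homomorphisms from Cuntz's algebra $qA$ to $B\otimes\K$ form the group $KK(A,B)$ (\cite{Cuntz}). Homotopy classes of asymptotic morphisms from $S^2A=C_0(\mathbb R^2)\otimes A$ to $B\otimes\K$ form the group $E(A,B)$ (\cite{CH}). Here $\K$ is the algebra of compact operators. Shulman (\cite{Sh}) proved that $qA\otimes\K$ and $S^2A\otimes\K$ are {\it asymptotically equivalent}: there are asymptotic morphisms between them that are mutually inverse up to homotopy. The aim of this paper is a simpler proof of her theorem (Theorem \ref{main}), for the same pair of maps.

The proof in \cite{Sh} extends the functor $q$ to asymptotic morphisms and uses Cuntz's equivalence between $qA$ and $q^2A$. The theorem can also be deduced from the unsuspension theorem of Dadarlat and Loring (\cite{DL}). The shortest proof we know of, and the closest to ours, is due to Uuye (\cite{U}). He shows that both arrows in
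$$qA\longrightarrow \qC\otimes A\longrightarrow S^2A$$
are stable equivalences. For the first arrow he applies Yoneda's lemma to two results: the split exactness of unsuspended asymptotic homotopy classes, derived from \cite[Proposition 3.2]{DL}, and Cuntz's equivalence between free products and direct sums. For the second he uses split exactness again, together with Bott periodicity in KK-theory.

We keep this factorization, which already occurs in \cite{Sh}, but need none of these results, because the inverses can be written down. Recall that $\qC$ is an algebra of $M_2$-valued functions on $[0,1]$. Let $i_1,i_2$ be the two inclusions of $A$ in $A*A$, and let $(u_t)$ be a quasicentral approximate unit of the ideal $qA$. Our main observation is that the first arrow is inverted by
$$h\otimes a\longmapsto h(u_t)\begin{pmatrix}i_1(a)&0\\0&i_2(a)\end{pmatrix}.$$
Checking this takes two short homotopies and no K-theory. The second arrow comes from the case $A=\C$, where the inverse is obtained from one unitary loop and the Bott asymptotic morphism.

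The displayed formula is a variant of the Connes--Higson construction (\cite{CH}), and rotation matrices built from an approximate unit are a familiar device (see, for example, \cite{Man}). For $A=\C$ we use Atiyah's rotation trick (\cite{At}) and an easy special case of a result of Loring (\cite{Lor1}), which we prove. As in \cite{Sh}, the theorem describes E-theory and the natural transformation $KK\to E$ in terms of $qA$ (Corollaries \ref{natural}--\ref{nuclear}).

Section 1 fixes notation and lists the four standard facts that we use. In Section 2 we construct the maps, and in Section 3 we compute their compositions.

\section{Background on $qA$ and asymptotic morphisms}

The algebras $A$ and $B$ are always separable, and ideals are closed. We write $C^+$ for $C$ with a unit adjoined, $x\oplus y$ for a diagonal matrix, $S=C_0(\mathbb R)$ and $S^2=S\otimes S$. In every tensor product below one factor is nuclear.

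Put $C_\infty=C_b([0,\infty),C)/C_0([0,\infty),C)$. We identify asymptotic morphisms from $A$ to $C$ whose difference tends to zero, so that they are the same as $*$-homomorphisms $A\to C_\infty$. If $J$ is an ideal of $C$, then $J_\infty\subset C_\infty$. A homotopy is an asymptotic morphism to $C([0,1],C)$. Homotopy classes of asymptotic morphisms are denoted by $[[A,C]]$, and those of $*$-homomorphisms by $[A,C]$.

We work in the stable asymptotic category (\cite{CH}, \cite{GHT}, \cite[\S 25]{Bl}). A {\it morphism} $A\to B$ is an element of $[[A,B\otimes\K]]$, and $\sim$ denotes equality of morphisms. Tensoring with $\id_\K$ and using $\K\otimes\K\cong\K$ identifies this set with $[[A\otimes\K,B\otimes\K]]$, which defines composition. So an invertible morphism $A\to B$ is precisely an asymptotic equivalence between $A\otimes\K$ and $B\otimes\K$. Maps into $B$ or $M_2(B)$ are regarded as maps into $B\otimes\K$; in particular $b\mapsto 0\oplus b$ represents $\id_B$. Composition with a $*$-homomorphism is computed pointwise, the tensor product is a bifunctor, and morphisms act functorially on $K_0$.

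The algebra $qA$ is the ideal of the free product $A*A$ generated by the elements $i_1(a)-i_2(a)$. Two $*$-homomorphisms $\phi_1,\phi_2:A\to C$ determine a unique $*$-homomorphism $Q(\phi_1,\phi_2):A*A\to C$ whose composition with $i_k$ is $\phi_k$. Its restriction to $qA$ is denoted by $q(\phi_1,\phi_2)$. If $\phi_1-\phi_2$ takes values in an ideal, then so does $q(\phi_1,\phi_2)$. We identify a projection with the corresponding $*$-homomorphism from $\C$, and we put
$$\gamma^A=q(\id_A,0):qA\to A,\qquad \gamma=\gamma^{\C}.$$

Let $D=\{h\in C([0,1],M_2): h(1)\text{ is diagonal}\}$. It contains the projections
$$P_1(x)=\begin{pmatrix}x&\sqrt{x-x^2}\\ \sqrt{x-x^2}&1-x\end{pmatrix},\qquad
P_2(x)=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
Identifying $\mathbb R^2$ with $\C$, consider also the projections
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
p(z)=\frac1{1+|z|^2}\begin{pmatrix}|z|^2&z\\ \bar z&1\end{pmatrix}$$
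in $M_2((S^2)^+)$. Their difference lies in $M_2(S^2)$.

The following facts are standard. Only the first is applied to a general $A$.

\begin{itemize}
\item[(F1)] An ideal $J$ of a separable $C^*$-algebra $C$ has a continuous quasicentral approximate unit. This is a norm-continuous path $(u_t)_{t\ge0}$ of positive contractions in $J$ with $u_ty\to y$ and $[u_t,c]\to0$ for all $y\in J$, $c\in C$ (\cite{Ar}, \cite{CH}).

\item[(F2)] The map $q(P_1,P_2)$ is an isomorphism of $\qC$ onto the ideal $\{h\in D:h(0)=0\}$. This is the usual description of the algebra generated by two projections (\cite{RS}; see also \cite{Lor2}).

\item[(F3)] The group $K_0(\qC)$ is generated by $\xi=[i_1(1)]-[i_2(1)]$. Two $*$-homomorphisms $\qC\to B\otimes\K$ that send $\xi$ to the same element of $K_0(B)$ are homotopic (\cite{Cuntz}; see also \cite{Lor2}).

\item[(F4)] There is an asymptotic morphism $\beta:S^2\to\K$, the Bott asymptotic morphism, with $\beta_*([e]-[p])=1\in K_0(\K)=\mathbb Z$ (\cite{CH}).
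\end{itemize}

From now on we identify $\qC$ with the ideal in (F2). Then $\gamma$ is the restriction of the character $h\mapsto h_{11}(1)$ of $D$. Since $\gamma_*(\xi)=1$, the map $\gamma_*$ is injective on $K_0(\qC)$.

\section{Constructing the maps between $qA$ and $S^2A$}

Let $C$ be a unital $C^*$-algebra with an ideal $J$, and let $\phi_1,\phi_2:A\to C$ be $*$-homomorphisms. We call a norm-continuous path $(u_t)_{t\geq0}$ of positive contractions in $C$ {\it admissible} if for all $a\in A$
\begin{itemize}
\item[(i)] $[u_t,\phi_1(a)]\to0$;
\item[(ii)] $(1-u_t)(\phi_1(a)-\phi_2(a))\to0$;
\item[(iii)] $u_t\phi_1(a)$ and $u_t\phi_2(a)$ belong to $J$ for all $t$.
\end{itemize}
For $h\in C([0,1],M_2)$ we write $h(u_t)$ for the matrix $(h_{jk}(u_t))\in M_2(C)$.

\begin{lemma}\label{formula}
For an admissible path, the formula
\begin{equation}\label{kappa}
\kappa_t(h\otimes a)=h(u_t)\bigl(\phi_1(a)\oplus\phi_2(a)\bigr)
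\end{equation}
defines an asymptotic morphism $D\otimes A\to M_2(C)$. It restricts to an asymptotic morphism $\qC\otimes A\to M_2(J)$, whose homotopy class does not depend on the admissible path.
\end{lemma}

{\bf Proof.} Let $u\in C_\infty$ be the class of $(u_t)$, and let $d=\phi_1(a)-\phi_2(a)$. Condition (ii) for $a$ and $a^*$ gives $ud=d=du$. Together with (i), this shows that $u$ commutes with both $\phi_1(a)$ and $\phi_2(a)$. It also gives $\varphi(u)d=\varphi(1)d$ for all $\varphi\in C[0,1]$, so
\begin{equation}\label{swap}
\varphi(u)\phi_1(a)=\varphi(u)\phi_2(a)\qquad\text{whenever }\varphi(1)=0.
\end{equation}
The off-diagonal entries of any $h\in D$ vanish at $1$. Hence $h(u)$ commutes with $\phi_1(a)\oplus\phi_2(a)$. We thus have commuting $*$-homomorphisms from $D$ and from $A$ to $M_2(C_\infty)$, and their product is (\ref{kappa}).

If $h(0)=0$, the entries of $h$ are uniform limits of polynomials without constant term. Then $\kappa_t(h\otimes a)\in M_2(J)$ by (iii).

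Finally, let $(u_t)$ and $(u_t')$ be admissible. The functions $\lambda\mapsto(1-\lambda)u_t+\lambda u'_t$ form an admissible path in $C([0,1],C)$ relative to the ideal $C([0,1],J)$. For this path, (\ref{kappa}) is the required homotopy. \qed

\medskip

Apply the lemma with $C=(A*A)^+$, $J=qA$, $\phi_k=i_k$ and a path $(u_t)$ in $qA$ given by (F1). We obtain an asymptotic morphism
$$\kappa^A:\qC\otimes A\to M_2(qA).$$
In the opposite direction, define $\eta_1,\eta_2:A\to D\otimes A$ by $\eta_k(a)=P_k\otimes a$. Since $P_1-P_2\in\qC$, we have a $*$-homomorphism
$$s^A=q(\eta_1,\eta_2):qA\to\qC\otimes A.$$
Note that $s^{\C}=\id_{\qC}$ and $(\gamma\otimes\id_A)\circ s^A=\gamma^A$.

Next we connect $\qC$ with $S^2$. In one direction we take
$$g=q(e,p):\qC\to M_2(S^2).$$
For the other direction, identify $S$ with $C_0(\mathbb T\setminus\{1\})$ and consider the loop of unitaries
$$W(z)=(zP_1+1-P_1)(zP_2+1-P_2)^*\in D,\qquad z\in\mathbb T.$$
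We have $W(1)=1$ and $W(z)-1\in\qC$. Hence $\varphi\mapsto\varphi(W)$ is a $*$-homomorphism $S\to\qC\otimes S$. The character $h\mapsto h_{11}(1)$ sends $W(z)$ to $z$, so $(\gamma\otimes\id_S)(\varphi(W))=\varphi$. Tensoring with $\id_S$, we get a $*$-homomorphism
\begin{equation}\label{mu}
\mu:S^2\to\qC\otimes S^2\qquad\text{with}\qquad(\gamma\otimes\id_{S^2})\circ\mu=\id_{S^2}.
\end{equation}
Put
$$f=(\id_{\qC}\otimes\beta)\circ\mu:S^2\to\qC\otimes\K.$$
By (\ref{mu}), $\gamma\circ f\sim\beta$.

The two morphisms of the main theorem are
$$g^A=(g\otimes\id_A)\circ s^A:qA\to S^2A,\qquad
f^A=\kappa^A\circ(f\otimes\id_A):S^2A\to qA.$$
The first is the $*$-homomorphism given by the pair $a\mapsto e\otimes a$, $a\mapsto p\otimes a$, so its stabilization is the map $g^A$ of \cite{Sh}. Corollary \ref{natural} will show that $f^A$ also agrees with its namesake in \cite{Sh}.

\section{Proof of the equivalence}

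\subsection{The compositions of $s^A$ and $\kappa^A$}

\begin{prop}\label{ks}
$\kappa^A\circ s^A\sim\id_{qA}$.
\end{prop}

{\bf Proof.} The rotation
$$R(x)=\begin{pmatrix}\sqrt{1-x}&\sqrt x\\-\sqrt x&\sqrt{1-x}\end{pmatrix}$$
satisfies $R(0)=1$ and $RP_2R^*=P_1$. Let $C=(A*A)^+$, and let $\kappa:D\otimes A\to M_2(C_\infty)$ be the extension of $\kappa^A$ given by Lemma \ref{formula}. Then $\kappa^A\circ s^A=q(\kappa\circ\eta_1,\kappa\circ\eta_2)$. Clearly
$$\kappa(\eta_2(a))=0\oplus i_2(a).$$
The second column of $P_1$ vanishes at $x=1$. Using (\ref{swap}), and then the fact that $u$ commutes with $i_1(a)$, we get
$$\kappa(\eta_1(a))=P_1(u)\bigl(i_1(a)\oplus i_1(a)\bigr)=R(u)\bigl(0\oplus i_1(a)\bigr)R(u)^*.$$
Therefore $\kappa^A\circ s^A$ is the asymptotic morphism $(H_{t,1})_{t\ge0}$, where
$$H_{t,\lambda}=q\bigl(\Ad R(\lambda u_t)\circ(0\oplus i_1),\ 0\oplus i_2\bigr),\qquad 0\le\lambda\le1.$$
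Since $u_t\in qA$, the unitary $R(\lambda u_t)$ lies in $1+M_2(qA)$. So each $H_{t,\lambda}$ is a $*$-homomorphism $qA\to M_2(qA)$. These maps are point-norm continuous in $(t,\lambda)$, and $H_{t,0}(y)=0\oplus y$ for $y\in qA$. \qed

\begin{prop}\label{sk}
$s^A\circ\kappa^A\sim\id_{\qC\otimes A}$.
\end{prop}

{\bf Proof.} Applying $Q(\eta_1,\eta_2)$ to (\ref{kappa}) shows that $s^A\circ\kappa^A$ is given by
$$h\otimes a\mapsto h(s^A(u_t))\bigl(\eta_1(a)\oplus\eta_2(a)\bigr).$$
This is the asymptotic morphism of Lemma \ref{formula} for $C=D\otimes A^+$, $J=\qC\otimes A$, $\phi_k=\eta_k$ and the path $(s^A(u_t))$. The path is admissible, since $*$-homomorphisms preserve (i)--(iii).

Let $(w_t)$ be the approximate unit of $\qC$ used to define $\kappa^{\C}$. Then $(w_t\otimes1)$ is another admissible path for the same data, and it gives
$$h\otimes a\mapsto h(w_t)(P_1\oplus P_2)\otimes a=\kappa_t^{\C}(h)\otimes a.$$
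By Lemma \ref{formula}, $s^A\circ\kappa^A\sim\kappa^{\C}\otimes\id_A$. Since $s^{\C}=\id_{\qC}$, Proposition \ref{ks} for the algebra $\C$ says that $\kappa^{\C}\sim\id_{\qC}$. \qed

\subsection{The compositions of $f$ and $g$}

\begin{lemma}\label{perturb}
For every morphism $\alpha:S^2\to B$, the morphism $\alpha\circ g$ is represented by a $*$-homomorphism $\qC\to B\otimes\K$.
\end{lemma}

{\bf Proof.} Write $B'=B\otimes\K$. The unital extension of $\alpha$ to $M_2((S^2)^+)$ fixes $e$ and sends $p$ to a projection in $e+M_2(B'_\infty)$. Represent this projection by a path of self-adjoint elements $y_t\in e+M_2(B')$. Since $y_t^2-y_t\to0$, functional calculus gives a continuous path of projections $r_t\in e+M_2(B')$ with $r_t-y_t\to0$. It is defined for large $t$, and we extend it to $[0,\infty)$ by a constant. Then $\alpha\circ g$ is the asymptotic morphism $(q(e,r_t))_{t\geq0}$, and $q(e,r_{\lambda t})$ is a homotopy from $q(e,r_0)$ to it. \qed

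\begin{prop}\label{scalar}
$f\circ g\sim\id_{\qC}$ and $g\circ f\sim\id_{S^2}$.
\end{prop}

{\bf Proof.} By (F4), $(\beta\circ g)_*(\xi)=\beta_*([e]-[p])=1=\gamma_*(\xi)$. So Lemma \ref{perturb} and (F3) give
\begin{equation}\label{index}
\beta\circ g\sim\gamma.
\end{equation}
It follows that $\gamma\circ f\circ g\sim\beta\circ g\sim\gamma$. As $\gamma_*$ is injective, $(f\circ g)_*(\xi)=\xi$. Lemma \ref{perturb} and (F3) now give $f\circ g\sim\id_{\qC}$.

The flip of $S^2\otimes S^2=C_0(\mathbb R^4)$ is induced by an element of the connected group $SO(4)$, so it is homotopic to the identity. Hence $\id_{S^2}\otimes\beta\sim\beta\otimes\id_{S^2}$ as morphisms $S^2\otimes S^2\to S^2$. Using this, then (\ref{index}), and then (\ref{mu}), we obtain
\begin{align*}
g\circ f&\sim(\id_{S^2}\otimes\beta)\circ(g\otimes\id_{S^2})\circ\mu\\
&\sim(\beta\otimes\id_{S^2})\circ(g\otimes\id_{S^2})\circ\mu\\
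&\sim(\gamma\otimes\id_{S^2})\circ\mu=\id_{S^2}.
\end{align*}
This proves the second assertion. \qed

\subsection{The main theorem and its consequences}

\begin{theorem}\label{main}
For every separable $C^*$-algebra $A$,
$$g^A\circ f^A\sim\id_{S^2A}\qquad\text{and}\qquad f^A\circ g^A\sim\id_{qA}.$$
Thus the stabilizations of $f^A$ and $g^A$ form an asymptotic equivalence between $S^2A\otimes\K$ and $qA\otimes\K$.
\end{theorem}

{\bf Proof.} By Propositions \ref{ks} and \ref{sk}, $\kappa^A$ is inverse to $s^A$. By Proposition \ref{scalar}, $f\otimes\id_A$ is inverse to $g\otimes\id_A$. Hence $f^A=\kappa^A\circ(f\otimes\id_A)$ is inverse to $g^A=(g\otimes\id_A)\circ s^A$. \qed

\medskip

Bivariant K-theory enters only in the consequences, all of which are due to Shulman. Write $KK(A,B)=[qA,B\otimes\K]$ and $E(A,B)=[[S^2A,B\otimes\K]]$. There is a unique natural transformation $I_{A,-}:KK(A,-)\to E(A,-)$ that sends $\gamma^A$ to $\beta\otimes\id_A$ (\cite{Hig}, \cite{CH}). In \cite{Sh} the morphism $f^A$ is defined to be $I_{A,qA}(\id_{qA})$.

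\begin{cor}\label{natural}
For every $\phi\in KK(A,B)$ we have $I_{A,B}(\phi)=\phi\circ f^A$. In particular $f^A=I_{A,qA}(\id_{qA})$, so Theorem \ref{main} concerns the same two morphisms as \cite{Sh}.
\end{cor}

{\bf Proof.} The map $\phi\mapsto\phi\circ f^A$ is additive and natural in $B$. By Proposition \ref{sk},
$$\gamma^A\circ f^A=(\gamma\otimes\id_A)\circ s^A\circ\kappa^A\circ(f\otimes\id_A)\sim(\gamma\circ f)\otimes\id_A\sim\beta\otimes\id_A.$$
The assertion follows from the uniqueness of $I_{A,-}$. \qed

\begin{cor}\label{Etheory}
Composition with $f^A$ is an isomorphism $[[qA,B\otimes\K]]\to E(A,B)$. Under this isomorphism $I_{A,B}$ becomes the canonical map $[qA,B\otimes\K]\to[[qA,B\otimes\K]]$.
\end{cor}

{\bf Proof.} Combine Theorem \ref{main} with Corollary \ref{natural}. \qed

\begin{cor}\label{nuclear}
If $A$ is nuclear, then each class in $[[qA,B\otimes\K]]$ contains a $*$-homomorphism.
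\end{cor}

{\bf Proof.} For nuclear $A$ the map $I_{A,B}$ is bijective (\cite{CH}). Now apply Corollary \ref{Etheory}. \qed

\end{document}
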